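\documentclass[twoside]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\Ce}{{\mathbb C}}
\newcommand{\Ze}{{\mathbb Z}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\q}{{\rm q}}
\newcommand{\id}{{\rm id}}
\newcommand{\rS}{{\rm S}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Exact groups as compact quantum metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every countable exact group has a length function whose Dirac operator makes the reduced group $C^*$-algebra a compact quantum metric space. It can be obtained from any given length function by adding a term of arbitrarily slow growth. The matricial form of this property characterizes exactness, and we construct a finitely generated group on which no length function gives a compact quantum metric space. As applications, we obtain quantum metrics on twisted crossed products by all exact groups. For a class of groups containing the amenable and the free ones, we show that these vary continuously with the action and the cocycle in the quantum Gromov-Hausdorff distance.
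\end{abstract}

\maketitle

\section{Introduction}
\label{intro:sec}

The main examples in Connes' paper \cite{Connes89} on noncommutative metric spaces come from discrete groups. A \emph{length function} on a countable group $G$ is a function $\ell:G\to[0,\infty)$ which vanishes exactly at the identity $e$ and satisfies $\ell(g^{-1})=\ell(g)$ and $\ell(gh)\le \ell(g)+\ell(h)$. It is \emph{proper} if it tends to infinity. Multiplication by $\ell$ serves as a Dirac operator $D_\ell$ on $\ell^2(G)$. With $\lambda$ the left regular representation, it defines a seminorm
\[
L_\ell(f)=\|[D_\ell,\lambda(f)]\|
\]
on the group algebra, and hence a (possibly infinite) distance
\begin{equation}\label{metric:eq}
\sup\{|\mu(f)-\nu(f)|: f=f^*,\ L_\ell(f)\le 1\}
\end{equation}
between states $\mu,\nu$ of $C^*_r(G)$. We call $\ell$ \emph{metric} if this distance induces the weak-$*$ topology, so that $C^*_r(G)$ becomes a compact quantum metric space in Rieffel's sense \cite{Rieffel98, Rieffel04}.

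The problem of deciding for which groups this happens was raised by Rieffel \cite{Rieffel02}, who settled the case of $\Ze^d$. Ozawa and Rieffel \cite{OR05} proved that word lengths on hyperbolic groups are metric, and asked about other classes of groups. Christ and Rieffel \cite{CR17} treated length functions of bounded doubling, which covers the groups of polynomial growth. There are extensions to twisted algebras \cite{LW17}, to more general lengths on hyperbolic groups \cite{Austad26}, and to certain products \cite{AKK25, AK26}. For groups with rapid decay one obtains a quantum metric by passing to iterated commutators \cite{AC04}, but this is no longer Connes' distance. Recently Klisse \cite{Klisse26} showed that no word length on $(\Ze/2\Ze)\wr{\mathbb F}_d$, $d\ge2$, is metric.

After Klisse's example, the basic form of Rieffel's problem is whether a group has a metric length function at all. As far as we know, this was open even for ${\rm SL}_3(\Ze)$ and for the solvable Baumslag-Solitar groups. We answer it for all exact groups. These include the amenable groups, the hyperbolic groups and the linear groups (see \cite{BO08, GHW05}).

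\begin{theorem}\label{exist:thm}
Let $G$ be a countably infinite exact group, let $\ell_0$ be any length function on $G$, and let $\omega:G\to(0,\infty)$ be any function tending to infinity. Then there is a proper metric length function $\ell$ on $G$ with
\[
\ell_0\le \ell\le \ell_0+\omega .
\]
\end{theorem}

Thus on a finitely generated exact group every word length becomes metric after a correction of size $\log\log\ell_0$, or of any slower unbounded order. The theorem makes no assertion about the word length itself, and the correction cannot in general be bounded (Remark~\ref{sharp:remark}). Some hypothesis on the group is also needed.

\begin{theorem}\label{none:thm}
There is a finitely generated group on which no length function is metric.
\end{theorem}

At the matrix level, exactness is precisely the right hypothesis. Following Kaad's notion of a matrix compact quantum metric space \cite{Kaad}, we call $\ell$ \emph{completely metric} if the estimates behind the metric property hold uniformly on all matrix levels (Definition~\ref{complete:def}). Austad and Kyed \cite{AK26} showed that the standard word length on ${\mathbb F}_2$, although metric, fails to give a matrix compact quantum metric space.

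\begin{theorem}\label{char:thm}
A countably infinite group is exact if and only if it has a completely metric proper length function.
\end{theorem}

Quantum metrics on crossed products have been constructed for actions of $\Ze$ \cite{BMR10, HSWZ13, KK21}, of virtually abelian groups \cite{Klisse-cp}, and of groups of polynomial growth \cite{AKK25}. Continuity in Rieffel's quantum Gromov-Hausdorff distance $\dist_\q$ is known for noncommutative tori \cite{Rieffel04, Li06} and for families of crossed products by $\Ze$ \cite{KK21}. Our length functions remove the growth restrictions. Let $A$ be a unital $C^*$-algebra with a Lip-norm $L_A$ defined on $\cA\subseteq A$, let $\alpha$ be an action of $G$ on $A$ preserving $\cA$, and let $\sigma$ be a circle-valued $2$-cocycle on $G$. On the finitely supported self-adjoint elements of the reduced twisted crossed product with coefficients in $\cA$, set
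\begin{equation}\label{L:eq}
L(f)=\max\Big(L_\ell(f),\ \max_{g\in G}L_A(f(g))\Big).
\end{equation}

\begin{theorem}\label{crossed:thm}
The length function $\ell$ in Theorem~\ref{exist:thm} can be chosen so that the following hold for all $(A,L_A)$.

(i) For all $\alpha$ and $\sigma$, the seminorm (\ref{L:eq}) makes $A\rtimes_{\alpha,\sigma,r}G$ a compact quantum metric space.

(ii) Suppose that $G$ is weakly amenable with constant $1$, for instance amenable or free, and that the unit ball of $L_A$ is closed in $A$. Let $(\alpha^t,\sigma_t)$ depend pointwise continuously on a parameter $t$ in a locally compact Hausdorff space, with each $\alpha^t$ preserving $L_A$. Then the spaces in (i) depend continuously on $t$ for $\dist_\q$.
\end{theorem}

Like Li \cite{Li06}, we pose questions about quantum metrics for the balls $\{L\le1,\ \|\cdot\|\le r\}$ inside the algebras, and not for the state spaces. He showed that convergence in a continuous field amounts to covering these balls by finitely many continuous sections, and he ruled out quantum metrics by packing separated points into them. We use the first method for Theorem~\ref{crossed:thm}(ii), and the last step in the proof of Theorem~\ref{none:thm} resembles the second. What has to be supplied is a finite-dimensional approximation of the balls which is uniform in all the data.

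As Rieffel observed \cite{Rieffel02}, a bound on $[D_\ell,\lambda(f)]$ also bounds the commutator of $\lambda(f)$ with every function in the metric boundary of $\ell$. On the other hand, \v{S}pakula and Tikuisis \cite{ST19} and \v{S}pakula and Zhang \cite{SZ20} showed that, on a space with property A, an operator which almost commutes with all slowly varying functions can be approximated by operators of finite propagation. We build a length function whose metric boundary contains enough slowly varying functions for their argument to apply. A length function has to be Lipschitz for both left and right translations, and invariant under inversion. We therefore insert the functions along a sequence in $G$ at which these three operations have an amenable limiting stabilizer.

Section~\ref{prelim:sec} collects the background material. The sequence just mentioned is chosen in Section~\ref{local:sec}, and the length function is constructed in Section~\ref{length:sec}. Section~\ref{metric:sec} contains the proofs of Theorems~\ref{exist:thm}, \ref{char:thm} and \ref{crossed:thm}(i), and Section~\ref{cont:sec} that of Theorem~\ref{crossed:thm}(ii). Section~\ref{none:sec}, on Theorem~\ref{none:thm}, is independent of Sections~\ref{local:sec}--\ref{cont:sec}.

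\section{Preliminaries}
\label{prelim:sec}

Here we recall the facts about quantum metric spaces, crossed products and exact groups that will be used.

Our order-unit spaces are real subspaces $V$ of the self-adjoint part of a unital $C^*$-algebra, with $1\in V$. A seminorm $L$ on $V$ vanishing exactly on the scalars is a \emph{Lip-norm}, and $(V,L)$ is a \emph{compact quantum metric space}, if the distance defined as in (\ref{metric:eq}) gives the state space the weak-$*$ topology. For $r>0$ put
\[
\cD_r(V)=\{a\in V: L(a)\le 1,\ \|a\|\le r\}.
\]

\begin{proposition}[{\cite{Rieffel98}, see \cite[Proposition 2.3]{Li06}}]\label{ball:prop}
$L$ is a Lip-norm if and only if both of the following hold:

(1) there is a constant $K$ such that each $a\in V$ is within distance $KL(a)$ of the scalars;

(2) $\cD_r(V)$ is totally bounded for some, equivalently every, $r>0$.

\noindent The least such $K$ is the radius of $(V,L)$.
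\end{proposition}

By a Lip-norm on a unital $C^*$-algebra $A$ we mean a $*$-invariant seminorm $L_A$ on a dense $*$-subspace $\cA\ni1$ which restricts to a Lip-norm on the self-adjoint part. Taking real and imaginary parts, one sees that the sets $\{a\in\cA:L_A(a)\le1,\ \|a\|\le r\}$ are totally bounded.

We need the following form of Li's criterion, which combines Definition 6.4 and Theorems 1.1 and 7.1 of \cite{Li06}.

\begin{theorem}[Li]\label{Li:thm}
Let $(V_t,L_t)$ be compact quantum metric spaces of radius at most $r$, indexed by a locally compact Hausdorff space. Suppose that their completions form a continuous field of Banach spaces in which the unit section is continuous. Suppose also that for each $t_0$, every $a\in V_{t_0}$ is the value at $t_0$ of a continuous section $s$ for which $t\mapsto L_t(s(t))$ is upper semi-continuous at $t_0$.

Fix $t_0$, and let $s_1,s_2,\dots$ be continuous sections whose values at $t_0$ form a dense subset of $\cD_r(V_{t_0})$. Then $\dist_\q(V_t,V_{t_0})\to0$ as $t\to t_0$ if and only if, for every $\varepsilon>0$, there is an $N$ such that the open $\varepsilon$-balls around $s_1(t),\dots,s_N(t)$ cover $\cD_r(V_t)$ for all $t$ near $t_0$.
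\end{theorem}

Let $G$ be a countable group. A \emph{twisted system} $(A,\alpha,\sigma)$ consists of a unital $C^*$-algebra $A\subseteq B(\cH)$, an action $\alpha$ of $G$ on $A$, and a normalized circle-valued $2$-cocycle $\sigma$ on $G$. We regard operators $T$ on $\cH\otimes\ell^2(G)$ as matrices $(T_{x,y})_{x,y\in G}$, and write $T_F$ for the compression of $T$ to $\cH\otimes\ell^2(F)$. Functions on $G$ act as diagonal matrices. A finitely supported function $f:G\to A$ acts by
\[
\lambda(f)_{x,y}=\sigma(xy^{-1},y)\,\alpha_{x^{-1}}(f(xy^{-1})).
\]
These operators form a dense $*$-subalgebra of $A\rtimes_{\alpha,\sigma,r}G$, the involution being
\[
f^*(g)=\overline{\sigma(g,g^{-1})}\,\alpha_g(f(g^{-1})^*).
\]
We write $\|f\|=\|\lambda(f)\|$ and $L_\ell(f)=\|[\ell,\lambda(f)]\|$. Looking at the $(g,e)$ entries, we get
\begin{equation}\label{coef:eq}
\|f(g)\|\le\|f\|,\qquad \ell(g)\|f(g)\|\le L_\ell(f).
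\end{equation}

\begin{lemma}\label{translate:lemma}
Let $F\subseteq G$ be finite, let $z\in G$, and let $v$ be a function on $G$. Put $v^z(y)=v(yz)$. Then
\[
\|\lambda(f)_{Fz}\|=\|\lambda(f)_F\|\quad\mbox{and}\quad
\|[v,\lambda(f)]_{Fz}\|=\|[v^z,\lambda(f)]_F\|.
\]
\end{lemma}
\begin{proof}
The cocycle identity gives
\[
\lambda(f)_{xz,yz}=\sigma(x,z)\overline{\sigma(y,z)}\,\alpha_{z^{-1}}(\lambda(f)_{x,y}).
\]
So in each case the two matrices differ by an automorphism of $M_F(A)$.
\end{proof}

A \emph{Schur multiplier} is a kernel of the form $k(x,y)=\langle v_x,w_y\rangle$, where $(v_x)$ and $(w_y)$ are bounded families in a Hilbert space. Its norm $\|k\|_\rS$ is the infimum of $\sup\|v_x\|\sup\|w_y\|$. The entrywise product satisfies $\|k\cdot T\|\le\|k\|_\rS\|T\|$ and $[v,k\cdot T]=k\cdot[v,T]$. If $v_x=w_x$ are unit vectors, then $T\mapsto k\cdot T$ is unital and completely positive. The group $G$ is \emph{weakly amenable with constant $1$} \cite{CH89} if there are finitely supported functions $\varphi$ tending pointwise to $1$ for which the kernels $\varphi(xy^{-1})$ have Schur norm at most $1$. By averaging we may take each $\varphi$ real and symmetric.

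A countable group $\Gamma$ is \emph{exact} if $C^*_r(\Gamma)$ is an exact $C^*$-algebra. By \cite{Ozawa00} (see \cite[Chapter 5]{BO08}) this is equivalent to property A: for every finite $\Sigma\subseteq\Gamma$ and $\varepsilon>0$ there are a finite set $\Sigma'\subseteq\Gamma$ and probability measures $\xi_\gamma$ on $\Gamma$ with
\begin{equation}\label{A:eq}
{\rm supp}\,\xi_\gamma\subseteq\Sigma'\gamma,\qquad
\|\xi_{s\gamma}-\xi_\gamma\|_1\le\varepsilon\qquad(s\in\Sigma,\ \gamma\in\Gamma).
\end{equation}
Extensions of exact groups by exact groups are exact.

\section{Localization along a sequence}
\label{local:sec}

The goal of this section is Lemma~\ref{local:lemma}. Throughout Sections~\ref{local:sec} and \ref{length:sec}, $G$ is a countably infinite exact group and $\omega$ is as in Theorem~\ref{exist:thm}.

Choose finite symmetric sets $\{e\}=B_0\subseteq B_1\subseteq\cdots$ with union $G$, such that $B_nB_n\subseteq B_{n+1}$ for all $n$, and $\omega\ge n+1$ outside $B_n$ for $n\ge1$. Put $|g|=\min\{n:g\in B_n\}$. Then
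\begin{equation}\label{ultra:eq}
|gh|\le\max(|g|,|h|)+1,
\end{equation}
and $|\cdot|$ is a proper length function. Since $\omega(g)\ge|g|$ outside the finite set $B_1$, we can fix $c>0$ with
\begin{equation}\label{c:eq}
3c|g|\le\omega(g)\qquad(g\in G).
\end{equation}

Let $\Gamma=(G\times G)\rtimes\{1,\iota\}$, where the involution $\iota$ exchanges the two factors. This is an exact group. It acts transitively on $G$ by
\[
(a,b)g=agb^{-1},\qquad \iota g=g^{-1}.
\]
The finite sets $\Gamma_n=(B_n\times B_n)\{1,\iota\}$ are symmetric, exhaust $\Gamma$, and satisfy $\Gamma_m\Gamma_n\subseteq\Gamma_{m+n}$. So on every transitive $\Gamma$-set we have a pseudometric
\[
\delta(z,z')=\min\{n:z'\in\Gamma_nz\}.
\]
On $G$ it satisfies
\begin{equation}\label{delta:eq}
\delta(g,g^{-1})=0,\qquad \delta(ag,g)\le|a|,\qquad\delta(ga,g)\le|a|.
\end{equation}

\begin{lemma}\label{sequence:lemma}
There are a sequence $x_n\to\infty$ in $G$ and an amenable subgroup $H$ of $\Gamma$ such that each element of $H$ fixes $x_n$ for all large $n$, while each element of $\Gamma\setminus H$ fixes $x_n$ for only finitely many $n$.
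\end{lemma}
\begin{proof}
Let $\Delta$ be the normal subgroup of elements of $G$ with finite conjugacy class. Every finitely generated subgroup of $\Delta$ has a center of finite index, so $\Delta$ is amenable. For $b\notin\Delta$ and $a\in G$, the set $\{x:xbx^{-1}=a\}$ is empty or a coset of a subgroup of infinite index. A single point is also such a coset. By B. H. Neumann's lemma \cite{Neumann54}, finitely many cosets of subgroups of infinite index cannot cover $G$. Hence we can choose $x_n\notin B_n$ with
\[
x_nbx_n^{-1}\notin B_n\qquad\mbox{for all }b\in B_n\setminus\Delta.
\]

After passing to a subsequence, each $\gamma\in\Gamma$ either fixes $x_n$ for all large $n$ or moves $x_n$ for all large $n$. The elements of the first kind form a subgroup $H$. If $(a,b)\in H$, then $x_nbx_n^{-1}=a$ for all large $n$. This forces $b\in\Delta$, and then $a\in\Delta$. Thus $H$ has a subgroup of index at most $2$ contained in $\Delta\times\Delta$, and $H$ is amenable.
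\end{proof}

Since $H\cap(G\times\{e\})$ is trivial, the map $y\mapsto(y,e)H$ identifies $G$ with a subset of $Y=\Gamma/H$. Denote by $\rho$ the restriction to this subset of the pseudometric $\delta$ of $Y$. For $\gamma\in\Gamma$ and $y,y'\in G$, the equation $\gamma(y,e)H=(y',e)H$ holds if and only if $\gamma(yx_n)=y'x_n$ for all large $n$, and otherwise the latter equation fails for all large $n$. As the sets $\Gamma_m$ are finite, it follows that
\begin{equation}\label{rho:eq}
\rho(y,y')=\delta(yx_n,y'x_n)\le|y'y^{-1}|\qquad\mbox{for all large }n.
\end{equation}

The next lemma is the metric sparsification property of \cite{CTWY08} for $(G,\rho)$. That property A implies metric sparsification is known (see \cite{Sako14}). We give a proof, using the correlated sampling of \cite{KT02}.

\begin{lemma}\label{sparse:lemma}
For every integer $R\ge1$ and every $\varepsilon>0$ there is an $N$ with the following property. For each finitely supported positive measure $\mu$ on $G$ there are sets $E_1,\dots,E_k\subseteq G$, of at most $N$ elements each, such that $\rho(E_i,E_j)>R$ for $i\ne j$ and
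\[
\mu(G\setminus(E_1\cup\dots\cup E_k))\le\varepsilon\mu(G).
\]
\end{lemma}
\begin{proof}
Take $\xi_\gamma$ and $\Sigma'$ as in (\ref{A:eq}) for the set $\Gamma_R$ and the number $\varepsilon'=\varepsilon/|\Gamma_R|$. Let $\pi:\Gamma\to Y$ be the quotient map, and let $m$ be a left invariant mean on $H$. For $z=\gamma H$ and $w\in Y$, let $\eta_z(w)$ be the $m$-mean of the function $h\mapsto\xi_{\gamma h}(\pi^{-1}(w))$. By invariance of $m$, this does not depend on the representative $\gamma$. All the measures $\pi_*\xi_{\gamma h}$ are supported in the finite set $\Sigma'z$. Therefore $\eta_z$ is a probability measure on $\Sigma'z$, and
\[
\|\eta_{sz}-\eta_z\|_1\le\varepsilon'\qquad(s\in\Gamma_R).
\]

Let $F\subseteq G\subseteq Y$ be the support of $\mu$, and put $Z=\Sigma'\Gamma_RF$. Take independent points $(w_i,t_i)$, $i\ge1$, uniformly distributed in $Z\times[0,1]$. Give $z\in\Gamma_RF$ the color $w_i$, where $i$ is the first index with $t_i<\eta_z(w_i)$. Two points $z,z'$ get the same color if the first sample lying under one of the graphs of $\eta_z$ and $\eta_{z'}$ lies under both. So their colors differ with probability at most $\|\eta_z-\eta_{z'}\|_1$.

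Call $y\in F$ good if the color is constant on $\Gamma_Ry$. Each $y$ fails to be good with probability at most $\varepsilon$. Fix an outcome for which the points that are not good have total measure at most $\varepsilon\mu(G)$, and let the $E_i$ be the color classes of the good points. Good points of different colors are at distance greater than $R$. The points of color $w$ lie in $(\Sigma')^{-1}w$, so we may take $N=|\Sigma'|$.
\end{proof}

For a finite set $E\subseteq G$ and an integer $R\ge1$, define a function on $G$ by
\[
u_{E,R}(y)=\max(0,R-\rho(y,E)),
\]
with $u_{\emptyset,R}=0$. For a bounded operator $T$ on $\cH\otimes\ell^2(G)$, put
\[
M(T)=\sup_{E,R}\|[u_{E,R},T]\|.
\]
The argument for the following lemma is the one used for quasi-local operators in \cite{ST19, SZ20}.

\begin{lemma}\label{local:lemma}
For every integer $R\ge1$ and every $0<\kappa<1$ there is an $N$ such that, for all $\cH$ and all bounded operators $T$ on $\cH\otimes\ell^2(G)$,
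\begin{equation}\label{local:eq}
(1-\kappa)\|T\|\le\sup_{|E|\le N}\|T_E\|+\frac4RM(T).
\end{equation}
If $T_{x,y}=0$ whenever $xy^{-1}\notin B_R$, then
\begin{equation}\label{local2:eq}
(1-\kappa)\|T\|\le\sup_{z\in G}\|T_{Fz}\|,
\end{equation}
where $F$ is the set of products of $N$ elements of $B_R$.
\end{lemma}
\begin{proof}
Take $N$ from Lemma~\ref{sparse:lemma} for $R$ and $\varepsilon=\kappa^2/8$. Let $\xi,\eta$ be finitely supported unit vectors, and apply that lemma to the measure $\mu(\{y\})=\|\xi(y)\|^2+\|\eta(y)\|^2$. Let $P_i$ be the projection corresponding to $E_i$, and let $P=\sum_iP_i$. Then $\|\xi-P\xi\|$ and $\|\eta-P\eta\|$ are at most $\kappa/2$, so
\[
|\langle T\xi,\eta\rangle|\le\kappa\|T\|+\|PTP\|
\le\kappa\|T\|+\max_i\|T_{E_i}\|+\Big\|\sum_{i\ne j}P_iTP_j\Big\|.
\]
For a set $I$ of indices put $P_I=\sum_{i\in I}P_i$ and $u=u_{E,R}$, where $E=\bigcup_{i\in I}E_i$. The function $u$ equals $R$ on $E$ and vanishes on the other sets $E_j$. Hence
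\[
R\,P_IT(P-P_I)=P_I[u,T](P-P_I),
\]
and $\|P_IT(P-P_I)\|\le M(T)/R$. The average of $P_IT(P-P_I)$ over all $I$ is $\frac14\sum_{i\ne j}P_iTP_j$. This gives (\ref{local:eq}).

Under the additional hypothesis, $P_iTP_j=0$ for $i\ne j$ by (\ref{rho:eq}). Join $x,y\in E_i$ by an edge when $xy^{-1}\in B_R$. Then $T_{E_i}$ is the direct sum of its compressions to the components of this graph, and each component is contained in a set $Fz$. This gives (\ref{local2:eq}).
\end{proof}

\section{Construction of the length function}
\label{length:sec}

We now produce a length function $\ell$ for which $L_\ell$ dominates $M$. All that is needed from it later is contained in the following definition.

\begin{definition}\label{localizing:def}
A proper length function $\ell$ on $G$ is \emph{localizing} if for every $\varepsilon>0$ there is an $N$ such that
\begin{equation}\label{localizing:eq}
\|k\cdot\lambda(f)\|\le N\sup_{x,y}|k(x,y)|\,\|f(xy^{-1})\|+\varepsilon\|k\|_\rS L_\ell(f)
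\end{equation}
for all twisted systems $(A,\alpha,\sigma)$, all finitely supported $f:G\to A$, and all Schur multipliers $k$.
\end{definition}

\begin{theorem}\label{localizing:thm}
For every length function $\ell_0$ on $G$ there is a localizing length function $\ell$ with $\ell_0\le\ell\le\ell_0+\omega$.
\end{theorem}

The slack in (\ref{ultra:eq}) allows us to add to $|\cdot|$ any nonnegative function which is Lipschitz for $\delta$.

\begin{lemma}\label{psi:lemma}
Let $h:G\to[0,\infty)$ be $1$-Lipschitz for $\delta$, with $h(e)=0$. Put $\psi(e)=0$, and $\psi(g)=1+|g|+h(g)$ for $g\ne e$. Then $\psi$ is a length function, and $|g|\le\psi(g)\le3|g|$.
\end{lemma}
\begin{proof}
By (\ref{delta:eq}), $h$ is symmetric and $h(g)\le|g|$. It remains to check subadditivity. Let $a,b\ne e$. If $|a|\le|b|$, then (\ref{ultra:eq}) and (\ref{delta:eq}) give
\[
\psi(ab)\le1+(|b|+1)+(h(b)+|a|)=\psi(b)+1+|a|\le\psi(a)+\psi(b).
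\]
If $|b|\le|a|$, use $h(ab)\le h(a)+|b|$ in the same way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{localizing:thm}]
Put $\ell_1=\ell_0+c|\cdot|$. Since $|\ell_1(yx_n)-\ell_1(x_n)|\le\ell_1(y)$, we may pass to a subsequence of $(x_n)$ for which
\[
b(y)=\lim_{n\to\infty}\big(\ell_1(yx_n)-\ell_1(x_n)\big)
\]
exists for all $y\in G$. This changes neither $H$ nor $\rho$.

Let $(E_j,R_j)_{j\ge1}$ be a sequence in which every pair $(E,R)$, consisting of a finite (possibly empty) subset of $G$ and a positive integer, occurs infinitely often. Let $F_j\supseteq E_j$ be finite sets increasing to $G$. Choose inductively $z_j=x_{n_j}$, with $n_1<n_2<\cdots$, such that

(a) $\delta(yz_j,y'z_j)=\rho(y,y')$ for all $y,y'\in F_j$;

(b) the finite sets $W_j=\Gamma_{R_j}(F_jz_j)\subseteq G$ are pairwise disjoint and do not contain $e$.

\noindent Condition (a) holds for large $n_j$ by (\ref{rho:eq}). So does condition (b), because $\gamma(yx_n)\to\infty$ for fixed $\gamma$ and $y$.

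The function $h_j(g)=\max(0,R_j-\delta(g,E_jz_j))$, taken to be $0$ if $E_j$ is empty, is $1$-Lipschitz for $\delta$ and supported in $W_j$. Hence $h=\sup_jh_j$ is finite and $1$-Lipschitz, and $h(e)=0$. By (a) and (b),
\begin{equation}\label{pattern:eq}
h(yz_j)=u_{E_j,R_j}(y)\qquad(y\in F_j).
\end{equation}
Let $\psi$ be given by Lemma~\ref{psi:lemma}, and put
\[
\ell=\ell_0+c\psi .
\]
This is a proper length function, and $\ell_0\le\ell\le\ell_0+\omega$ by (\ref{c:eq}).

Fix a pair $(E,R)$, and let $j\to\infty$ through the indices with $(E_j,R_j)=(E,R)$. By (\ref{pattern:eq}), for every $y\in G$,
\[
\ell(yz_j)-\ell_1(z_j)-c\longrightarrow b(y)+c\,u_{E,R}(y).
\]
Constants do not contribute to commutators. So for each twisted system, each $f$ and each finite $F\subseteq G$, Lemma~\ref{translate:lemma} gives
\[
\|[b+c\,u_{E,R},\lambda(f)]_F\|=\lim_j\|[\ell,\lambda(f)]_{Fz_j}\|\le L_\ell(f).
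\]
This holds in particular for $E=\emptyset$. Subtracting the two commutators and letting $F$ increase to $G$, we obtain
\[
M(\lambda(f))\le\frac2cL_\ell(f).
\]

Now let $T=k\cdot\lambda(f)$. Then $M(T)\le\frac2c\|k\|_\rS L_\ell(f)$, and $\|T_E\|\le|E|\sup_{x,y}\|T_{x,y}\|$ for every finite $E$. Inequality (\ref{local:eq}) with $\kappa=\frac12$ yields
\[
\|T\|\le2N\sup_{x,y}\|T_{x,y}\|+\frac{16}{cR}\|k\|_\rS L_\ell(f),
\]
where $N$ depends only on $R$. Since $R$ is arbitrary, $\ell$ is localizing.
\end{proof}

\section{Quantum metrics and exactness}
\label{metric:sec}

Here we deduce Theorems~\ref{exist:thm}, \ref{char:thm} and \ref{crossed:thm}(i). Let $\ell$ be a localizing length function on an exact group $G$, and put $\ell_{\min}=\min_{g\ne e}\ell(g)>0$.

The function $f-f(e)\delta_e$ has the same commutator with $\ell$ as $f$. So (\ref{localizing:eq}) with $k=1$ and (\ref{coef:eq}) give a constant $C_\ell$, independent of the twisted system, with
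\begin{equation}\label{radius:eq}
\|f-f(e)\delta_e\|\le C_\ell L_\ell(f).
\end{equation}
The next lemma is the uniform approximation of the balls announced in Section~\ref{intro:sec}.

\begin{lemma}\label{approx:lemma}
For every $\varepsilon>0$ there are a finite set $\Sigma\subseteq G$ and an $\eta>0$ with the following property. Let $k$ be a Schur multiplier with $\|k\|_\rS\le1$, and with $|1-k(x,y)|\le\eta$ whenever $xy^{-1}\in\Sigma$. Then
\[
\|\lambda(f)-k\cdot\lambda(f)\|\le\varepsilon\big(L_\ell(f)+\|f(e)\|\big)
\]
for all twisted systems and all $f$. The term $\|f(e)\|$ can be omitted if $k(x,x)=1$ for all $x$.
\end{lemma}
\begin{proof}
Take $N$ from Definition~\ref{localizing:def} for $\varepsilon/4$, and put
\[
\Sigma=\{g:\ell(g)\le4N/\varepsilon\},\qquad \eta=\frac{\varepsilon\min(1,\ell_{\min})}{2N}.
\]
Apply (\ref{localizing:eq}) to $1-k$, which has Schur norm at most $2$. The second term is at most $\frac\varepsilon2L_\ell(f)$. By (\ref{coef:eq}), the quantity $N|1-k(x,y)|\,\|f(xy^{-1})\|$ is at most $\frac\varepsilon2L_\ell(f)$ for $x\ne y$, whether or not $xy^{-1}\in\Sigma$. For $x=y$ it is at most $\frac\varepsilon2\|f(e)\|$, and it vanishes if $k(x,x)=1$.
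\end{proof}

Apply property A to $G$ itself, and put $k(x,y)=\langle\xi_x^{1/2},\xi_y^{1/2}\rangle$. This kernel is positive definite and equals $1$ on the diagonal. It vanishes unless $xy^{-1}$ lies in a fixed finite set, and $|1-k(x,y)|\le\frac12\|\xi_x-\xi_y\|_1$. So for each $\varepsilon>0$, Lemma~\ref{approx:lemma} provides such a kernel $k_\varepsilon$ with
\begin{equation}\label{cp:eq}
\|\lambda(f)-k_\varepsilon\cdot\lambda(f)\|\le\varepsilon L_\ell(f)
\end{equation}
for all twisted systems and all $f$.

\begin{proof}[Proof of Theorems~\ref{exist:thm} and \ref{crossed:thm}(i)]
Take $\ell$ from Theorem~\ref{localizing:thm}. Let $V$ be the space of finitely supported self-adjoint elements with coefficients in $\cA$. It is dense in the self-adjoint part of the crossed product, since $\cA$ is invariant under $\alpha$. By (\ref{coef:eq}), the seminorm (\ref{L:eq}) vanishes exactly on the scalars. We check the conditions of Proposition~\ref{ball:prop}.

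Let $r_A$ be the radius of $(A,L_A)$. For $f\in V$ the coefficient $f(e)$ is self-adjoint, and lies within $r_AL(f)$ of the scalars. By (\ref{radius:eq}), condition (1) holds with
\begin{equation}\label{K:eq}
K=r_A+C_\ell .
\end{equation}

Let $f\in\cD_r(V)$. The operator $k_\varepsilon\cdot\lambda(f)$ is a bounded linear function of a fixed finite number of the coefficients $f(g)$. These lie in the totally bounded set $\{a\in\cA:L_A(a)\le1,\ \|a\|\le r\}$. Thus (\ref{cp:eq}) shows that, for every $\varepsilon>0$, the ball $\cD_r(V)$ lies within $\varepsilon$ of a totally bounded set of operators. This is condition (2).

Theorem~\ref{exist:thm} is the case $A=\Ce$, $\sigma=1$.
\end{proof}

\begin{remark}\label{sharp:remark}
The function $\omega$ cannot be replaced by a constant. Let $\ell_0$ be a word length on the exact group $(\Ze/2\Ze)\wr{\mathbb F}_2$. Klisse \cite{Klisse26} constructs a uniformly separated sequence of self-adjoint elements of norm $1$ on which $L_{\ell_0}$ is bounded. If $|\ell-\ell_0|\le C$, then $L_\ell\le L_{\ell_0}+2C\|\cdot\|$. So $L_\ell$ is bounded on the same sequence, and $\ell$ is not metric.
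\end{remark}

\begin{example}[Spectral triples on crossed products]\label{triple:eg}
Suppose that the Lip-norm $L_A=\|[D_A,\cdot]\|$ comes from a spectral triple, and that $\sup_gL_A(\alpha_g(a))<\infty$ for each $a\in\cA$. The Dirac operator on $A\rtimes_{\alpha,r}G$ considered in \cite{HSWZ13} is the off-diagonal $2\times2$ matrix with entries $D_A\otimes1\mp i\otimes D_\ell$. Taking the sum and the difference of these entries, we see that its seminorm dominates $L_\ell(f)$ and $\|[D_A\otimes1,\lambda(f)]\|$. The $(e,g^{-1})$ entry of the last commutator is $[D_A,f(g)]$. So this seminorm dominates (\ref{L:eq}), and it is a Lip-norm by Proposition~\ref{ball:prop}. Thus every such action of an exact group gives a metric spectral triple on the crossed product, for a suitable length function which depends only on the group.
\end{example}

We turn to the matricial property. The next definition is modelled on that of \cite{Kaad}. Here $\tau$ is the canonical trace, and $L_\ell$ is defined on $M_n(\Ce G)$ by means of $1\otimes D_\ell$.

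\begin{definition}\label{complete:def}
A length function $\ell$ on $G$ is \emph{completely metric} if the following hold.

(1) There is a constant $C$ such that $\|a-(\id\otimes\tau)(a)\|\le CL_\ell(a)$ for all $n$ and all $a\in M_n(\Ce G)$.

(2) For every $\varepsilon>0$ there is a unital completely positive map of finite rank $\Phi:C^*_r(G)\to B(\ell^2(G))$ such that $\|a-(\id\otimes\Phi)(a)\|\le\varepsilon L_\ell(a)$ for all $n$ and all $a\in M_n(\Ce G)$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{char:thm}]
If $G$ is exact, take a localizing $\ell$, and apply (\ref{radius:eq}) and (\ref{cp:eq}) to $A=M_n$ with trivial action and cocycle. We get (1), and (2) with $\Phi(T)=k_\varepsilon\cdot T$.

The converse is a standard argument. Condition (2) gives unital completely positive maps $\Phi_m$ of finite rank converging pointwise to the inclusion $C^*_r(G)\subseteq B(\ell^2(G))$. Let $J$ be an ideal in a $C^*$-algebra $B$, and let $x\in C^*_r(G)\otimes B$ have image zero in $C^*_r(G)\otimes(B/J)$, all tensor products being minimal. Every slice $(\phi\otimes\id)(x)$ by a bounded functional $\phi$ lies in $J$. Hence $(\Phi_m\otimes\id)(x)\in B(\ell^2(G))\otimes J$, and so the limit $x$ of these elements lies there too. For an approximate unit $(e_i)$ of $J$ we then have $x=\lim_ix(1\otimes e_i)\in C^*_r(G)\otimes J$. Therefore $C^*_r(G)$ is exact.
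\end{proof}

\section{Continuity of twisted crossed products}
\label{cont:sec}

This section is devoted to Theorem~\ref{crossed:thm}(ii). We keep its hypotheses, so that $t\mapsto\sigma_t(g,h)$ and $t\mapsto\alpha^t_g(a)$ are continuous for all $g,h\in G$ and $a\in A$. Let $\ell$ be given by Theorem~\ref{localizing:thm}. We write $\lambda_t$, $V_t$ and $L_t$ for the representation, the order-unit space and the Lip-norm at $t$.

\begin{lemma}\label{cont:lemma}
Let $\Sigma\subseteq G$ be finite. The functions $(t,f)\mapsto\|\lambda_t(f)\|$ and $(t,f)\mapsto\|[\ell,\lambda_t(f)]\|$ are jointly continuous in $t$ and $f\in A^\Sigma$.
\end{lemma}
\begin{proof}
The two functions are bounded by $\sum_g\|f(g)\|$ and $\sum_g\ell(g)\|f(g)\|$ respectively, uniformly in $t$. As they are seminorms in $f$, it is enough to prove continuity in $t$ for fixed $f$.

Choose $R$ with $\Sigma\subseteq B_R$. By (\ref{local2:eq}) and Lemma~\ref{translate:lemma}, the two functions are uniform limits of functions of the form
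\[
t\mapsto\|\lambda_t(f)_F\|\qquad\mbox{and}\qquad t\mapsto\sup_{z\in G}\|[\ell^z,\lambda_t(f)]_F\|,
\]
with $F$ finite. The entries of $\lambda_t(f)_F$ are continuous in $t$. Those of $[\ell^z,\lambda_t(f)]_F$ are obtained from them by multiplying by the numbers $\ell(xz)-\ell(yz)$, which are bounded in modulus by $\ell(xy^{-1})$ for all $z$. So the second function is the supremum of an equicontinuous family, and both functions are continuous.
\end{proof}

For finitely supported $f:G\to A$, put
\[
s_f(t)=\tfrac12\big(\lambda_t(f)+\lambda_t(f)^*\big).
\]
The coefficients of $s_f(t)$ are supported in a fixed finite set and are continuous in $t$. By Lemma~\ref{cont:lemma} and \cite[10.2.3]{Dixmier77}, the sections $s_f$ generate a continuous field of real Banach spaces whose fibres are the completions of the $V_t$. The unit section is one of them.

\begin{lemma}\label{section:lemma}
If $f\in V_{t_0}$, then $s_f(t_0)=f$, and $t\mapsto L_t(s_f(t))$ is upper semi-continuous at $t_0$.
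\end{lemma}
\begin{proof}
The first assertion holds because $f$ is self-adjoint at $t_0$. The function $t\mapsto\|[\ell,s_f(t)]\|$ is continuous by Lemma~\ref{cont:lemma}. Since $L_A$ is invariant under $\alpha^t$ and under the involution, each coefficient $a$ of $s_f(t)$ satisfies $L_A(a)\le\max_gL_A(f(g))$. The second assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{crossed:thm}(ii)]
By (\ref{K:eq}), all the radii are at most $r=r_A+C_\ell$. So by Lemma~\ref{section:lemma} we may apply Theorem~\ref{Li:thm}. Fix $t_0$, and let $f_1,f_2,\dots$ be dense in $\cD_r(V_{t_0})$. We verify the covering condition for the sections $s_{f_n}$.

Let $\varepsilon>0$. By weak amenability and Lemma~\ref{approx:lemma}, there is a finitely supported real symmetric function $\varphi$ on $G$, whose kernel $\varphi(xy^{-1})$ has Schur norm at most $1$, such that
\begin{equation}\label{phi:eq}
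\|\lambda_t(a)-\lambda_t(\varphi a)\|\le\varepsilon\qquad\mbox{for all }t\mbox{ and all }a\in\cD_r(V_t).
\end{equation}
Here $\varphi a$ is the pointwise product. Multiplication by $\varphi$ preserves self-adjointness, and increases neither the norm nor $L_t$. So it maps $\cD_r(V_t)$ into itself. Choose $N$ such that the open $\varepsilon$-balls around $f_1,\dots,f_N$ cover $\cD_r(V_{t_0})$. We claim that the open $2\varepsilon$-balls around $s_{f_1}(t),\dots,s_{f_N}(t)$ cover $\cD_r(V_t)$ for all $t$ near $t_0$.

Otherwise there are a net $t_i\to t_0$ and elements $a_i\in\cD_r(V_{t_i})$ with
\[
\|\lambda_{t_i}(a_i)-s_{f_n}(t_i)\|\ge2\varepsilon\qquad(1\le n\le N).
\]
The functions $\varphi a_i$ are supported in a fixed finite set. They take values in $\{a\in\cA:L_A(a)\le1,\ \|a\|\le r\}$, which is compact because the unit ball of $L_A$ is closed. After passing to a subnet, they converge to a function $a$ with values in the same set. The formula for the involution shows that $a$ is self-adjoint at $t_0$, and then Lemma~\ref{cont:lemma} shows that $a\in\cD_r(V_{t_0})$. Thus $\|\lambda_{t_0}(a-f_n)\|<\varepsilon$ for some $n\le N$. By Lemma~\ref{cont:lemma} again, $\|\lambda_{t_i}(\varphi a_i)-s_{f_n}(t_i)\|<\varepsilon$ eventually. Together with (\ref{phi:eq}), this contradicts the choice of $a_i$.
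\end{proof}

Taking $A=\Ce$, we see for example that the twisted $C^*$-algebras of any infinite countable amenable group form a continuous family for $\dist_\q$ over the compact space of all $2$-cocycles. Weak amenability was used only to keep the approximation (\ref{phi:eq}) inside the ball, which the approximation (\ref{cp:eq}) does not do. We have not been able to remove this hypothesis.

\begin{question}
Does Theorem~\ref{crossed:thm}(ii) hold for all exact groups?
\end{question}

\section{A group without metric length functions}
\label{none:sec}

It remains to prove Theorem~\ref{none:thm}. Lipschitz functions on an expander have bounded variance, so they almost commute with the projection onto the constants; compare \cite{LNSZ21}. Groups containing expanders were constructed by Gromov \cite{Gromov03} and Osajda \cite{Osajda20}. However, the projection attached to one copy of an expander does not lie in the group algebra, and we must sum over all its translates. To control this sum we use expanders with very large groups of symmetries. The device of taking covers of labelled graphs as relators is from \cite{AO14}.

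A \emph{labelling} of a graph by a finite set $S$ assigns letters of $S\cup S^{-1}$ to the oriented edges, with inverse letters on opposite edges. It is \emph{reduced} if distinct edges leaving a vertex have distinct labels. All paths below are without backtracking. We use three known results.

\smallskip
(A) Let $\Theta(j)$ be the Cayley graph of the subgroup of ${\rm SL}_2(\Ze/3^j\Ze)$ generated by $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$. By Selberg's theorem these graphs form an expander family \cite[Chapter 4]{Lubotzky94}. So there is a constant $C_0$ such that every real $1$-Lipschitz function on $\Theta(j)$ has variance at most $C_0$, and the diameter of $\Theta(j)$ is at most $C_0\log|\Theta(j)|$. The girth of $\Theta(j)$ is at least a positive multiple of $j$ \cite{Margulis82}. For $j'>j$, reduction gives a regular covering $\Theta(j')\to\Theta(j)$.

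(B) (Osajda \cite[Section 2]{Osajda20}.) Suppose that a sequence of finite connected graphs has bounded degree, girth tending to infinity, and bounded ratio of diameter to girth. Then it has a subsequence $(\Theta_n)$, with girths $g_n$, admitting a reduced labelling by a finite set $S$ with the following property: if a word labels a path in $\Theta_n$ and also a different path in some $\Theta_l$, then its length is less than $g_n/10$.

(C) Let ${\mathcal X}$ be a graph with a reduced labelling by $S$. Let $G$ be the group generated by $S$, with the labels of the closed paths in ${\mathcal X}$ as relators. Assume the condition $Gr'(1/10)$: if a subpath $p$ of a simple closed path $\gamma$ has the same label as a path which is not the image of $p$ under a label-preserving automorphism of ${\mathcal X}$, then $|p|<|\gamma|/10$. Then every nonempty freely reduced word which is trivial in $G$ has a subword labelling a subpath of a simple closed path $\gamma$, of length greater than $\frac7{10}|\gamma|$. This is Greendlinger's lemma \cite[Chapter V.4]{LS77}, applied to the diagrams provided by the graphical van Kampen lemma \cite{Gruber15, GS18}.
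\smallskip

Apply (B) to the graphs in (A), and let $m_n$ be the number of vertices of $\Theta_n$. For each $n$ choose a regular covering $X_n\to\Theta_n$ from the family (A), of degree $k_n$ and diameter $d_n$, such that
\begin{equation}\label{large:eq}
k_n\ge n,\qquad 2m_n(1+d_n)^2\le\sqrt{k_n}.
\end{equation}
This is possible since $d_n\le C_0\log(m_nk_n)$. Lift the labelling to $X_n$, and let $G$ be the group associated with ${\mathcal X}=\coprod_nX_n$ as in (C).

Two lifts to $X_n$ of the same path differ by a deck transformation, and every simple closed path in $X_n$ has length at least $g_n$. Hence ${\mathcal X}$ satisfies $Gr'(1/10)$ by (B). For a vertex $\theta$ of $\Theta_n$, let $K_\theta\subseteq G$ be the subgroup represented by the labels of the closed paths at $\theta$.

\begin{lemma}\label{free:lemma}
Every label-preserving map from $X_n$ to the Cayley graph of $G$ is injective, and $|K_\theta|=k_n$. For distinct vertices $\theta,\theta'$ of $\Theta_n$, the groups $K_\theta$ and $K_{\theta'}$ generate their free product.
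\end{lemma}
\begin{proof}
Suppose that a nonempty word labels both a geodesic in $X_n$ and a subpath of a simple closed path $\gamma$ in $X_l$. Call the two paths \emph{matched} if they have the same projection to $\coprod_j\Theta_j$. Matched paths differ by a deck transformation. In that case the subpath of $\gamma$ is a geodesic, and its length is at most $|\gamma|/2$. If the paths are not matched, then by (B) their length is less than $\min(g_n,g_l)/10$, and in particular less than $|\gamma|/10$.

By (C), it follows that the label of a nontrivial geodesic in $X_n$ is nontrivial in $G$. This proves the injectivity. So $K_\theta$ is in bijection with the fibre over $\theta$, and has order $k_n$.

Each nontrivial element of $K_\theta$ is represented by the label of a geodesic joining two distinct points of $X_n$ over $\theta$. Such a word has length at least $g_n$. Consider a product $w_1\cdots w_j$ of such words, taken alternately for $\theta$ and $\theta'$. The word cancelled between $w_i$ and $w_{i+1}$ labels a path starting at $\theta$ and a path starting at $\theta'$. So it has length less than $g_n/10$. The freely reduced form of the product is therefore $v_1\cdots v_j$, where $v_i$ is a subword of $w_i$ of length greater than $\frac8{10}g_n$. Let $P_i$ be the corresponding path in $\Theta_n$. The end of $P_i$ and the beginning of $P_{i+1}$ are reached by reading the same word from $\theta$ and from $\theta'$, in some order. As the labelling is reduced, they are different vertices.

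Suppose that the product is trivial in $G$, and let $v$ be a subword as in (C), lying on a simple closed path $\gamma$. Consider the nonempty overlaps of $v$ with the words $v_i$. An overlap consisting of a whole word $v_i$ is too long to be unmatched. Two consecutive overlaps cannot both be matched, because $P_i$ does not end where $P_{i+1}$ begins. So $v$ consists of at most one matched overlap and at most two unmatched ones. Hence $|v|\le(\frac12+\frac2{10})|\gamma|$, contrary to (C).
\end{proof}

The unitary $\delta_g\mapsto\delta_{g^{-1}}$ commutes with every $D_\ell$ and exchanges the left and right regular representations. We may therefore identify $\Ce G$ with the algebra of operators on $\ell^2(G)$ which commute with the left translations and have finite propagation in the Cayley graph, whose edges join $g$ to $gs$.

\begin{lemma}\label{elements:lemma}
There are a constant $C_1$ and positive elements $f_n\in\Ce G$ such that
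\[
1\le\|f_n\|\le2,\qquad\tau(f_n)=1/k_n,\qquad\|[h,f_n]\|\le C_1
\]
for all $n$ and all real $1$-Lipschitz functions $h$ on the Cayley graph.
\end{lemma}
\begin{proof}
Fix $n$, and drop it from $m_n$, $k_n$ and $d_n$. Fix a vertex $\theta_0$ of $\Theta_n$, and put $K=K_{\theta_0}$. For each vertex $\theta$, let $a_\theta\in G$ be the label of a path from $\theta_0$ to $\theta$. Then $K_\theta=a_\theta^{-1}Ka_\theta$. By Lemma~\ref{free:lemma}, for each coset $gK$ the $m$ sets $gKa_\theta=ga_\theta K_\theta$ are disjoint, and their union $X(gK)$ is the vertex set of an embedded copy of $X_n$. Define isometries
\[
V_\theta:\ell^2(G/K)\to\ell^2(G),\qquad V_\theta\delta_{gK}=k^{-1/2}1_{gKa_\theta}.
\]

For $\theta\ne\theta'$, the matrix $kV_\theta^*V_{\theta'}$ is the incidence matrix between the left cosets of $K_\theta$ and those of $K_{\theta'}$. By Lemma~\ref{free:lemma}, the corresponding bipartite graph is a disjoint union of $k$-regular trees. The adjacency operator of such a tree has norm $2\sqrt{k-1}$, so
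\begin{equation}\label{angle:eq}
\|V_\theta^*V_{\theta'}\|\le2/\sqrt k.
\end{equation}

Put $U=m^{-1/2}\sum_\theta V_\theta$ and $f_n=UU^*$. This operator commutes with the left translations and has finite propagation, so it lies in $\Ce G$. The columns of $U$ are unit vectors, and $\|U^*U\|\le1+2m/\sqrt k\le2$ by (\ref{angle:eq}) and (\ref{large:eq}). Thus $1\le\|f_n\|\le2$. The cosets $a_\theta^{-1}K$ are distinct, so
\[
\tau(f_n)=\|U^*\delta_e\|^2=\Big\|(mk)^{-1/2}\sum_\theta\delta_{a_\theta^{-1}K}\Big\|^2=1/k.
\]

Let $h$ be real and $1$-Lipschitz, and let $\bar h(gK)$ be the mean of $h$ over $X(gK)$. On finitely supported vectors define
\[
T_\theta=m^{-1/2}(hV_\theta-V_\theta\bar h),\qquad T=\sum_\theta T_\theta=hU-U\bar h .
\]
The columns of $T_\theta$ have disjoint supports. So $\sum_\theta T_\theta^*T_\theta$ is diagonal, and its entry at $gK$ is the variance of $h$ on $X(gK)$, which is at most $C_0$. Since $|h-\bar h(gK)|\le d$ on $X(gK)$, the entries of $T_\theta$ are bounded in modulus by those of $dm^{-1/2}V_\theta$. The matrices $V_\theta$ have nonnegative entries, so (\ref{angle:eq}) gives
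\[
\|T_\theta^*T_{\theta'}\|\le\frac{2d^2}{m\sqrt k}\qquad(\theta\ne\theta').
\]
Therefore $\|T\|^2\le C_0+2md^2/\sqrt k\le C_0+1$ by (\ref{large:eq}). Finally, $[h,f_n]=TU^*-UT^*$, so we may take $C_1=2\sqrt{2(C_0+1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{none:thm}]
Let $\ell$ be any length function on the finitely generated group $G$ above. It is Lipschitz on the Cayley graph, with constant $\max_{s\in S}\ell(s)$. By Lemma~\ref{elements:lemma}, both $\|f_n\|$ and $L_\ell(f_n)$ are bounded, so a fixed positive multiple of the sequence $(f_n)$ lies in the ball $\cD_1$.

If this ball were totally bounded, a subsequence of $(f_n)$ would converge in norm to some positive $f\in C^*_r(G)$. We would have $\|f\|\ge1$ and $\tau(f)=\lim1/k_n=0$, which is impossible because $\tau$ is faithful. By Proposition~\ref{ball:prop}, $\ell$ is not metric.
\end{proof}

Theorem~\ref{char:thm} determines the groups with a completely metric proper length function. For the scalar property, Theorems~\ref{exist:thm} and \ref{none:thm} leave one case undecided.

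\begin{question}
Is there a non-exact group with a metric length function?
\end{question}

\begin{thebibliography}{99}

\bibitem{AC04} C. Antonescu and E. Christensen, Metrics on group $C^*$-algebras and a non-commutative Arzel\`a-Ascoli theorem, {\it J. Funct. Anal.} {\bf 214} (2004), 247--259.

\bibitem{AO14} G. Arzhantseva and D. Osajda, Graphical small cancellation groups with the Haagerup property, preprint, 2014.

\bibitem{Austad26} A. Austad, Compact quantum metric spaces from weakly geodesic length functions on hyperbolic groups, arXiv:2608.28303.

\bibitem{AKK25} A. Austad, J. Kaad and D. Kyed, Quantum metrics on crossed products with groups of polynomial growth, {\it Trans. Amer. Math. Soc.} {\bf 378} (2025), 1939--1973.

\bibitem{AK26} A. Austad and D. Kyed, Length functions and quantum metrics on group algebras, arXiv:2611.18178.

\bibitem{BMR10} J. Bellissard, M. Marcolli and K. Reihani, Dynamical systems on spectral metric spaces, arXiv:1008.4617.

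\bibitem{BO08} N. P. Brown and N. Ozawa, {\it $C^*$-Algebras and Finite-Dimensional Approximations}, Amer. Math. Soc., 2008.

\bibitem{CTWY08} X. Chen, R. Tessera, X. Wang and G. Yu, Metric sparsification and operator norm localization, {\it Adv. Math.} {\bf 218} (2008), 1496--1511.

\bibitem{CR17} M. Christ and M. A. Rieffel, Nilpotent group $C^*$-algebras as compact quantum metric spaces, {\it Canad. Math. Bull.} {\bf 60} (2017), 77--94.

\bibitem{Connes89} A. Connes, Compact metric spaces, Fredholm modules, and hyperfiniteness, {\it Ergodic Theory Dynam. Systems} {\bf 9} (1989), 207--220.

\bibitem{CH89} M. Cowling and U. Haagerup, Completely bounded multipliers of the Fourier algebra of a simple Lie group of real rank one, {\it Invent. Math.} {\bf 96} (1989), 507--549.

\bibitem{Dixmier77} J. Dixmier, {\it $C^*$-Algebras}, North-Holland, 1977.

\bibitem{Gromov03} M. Gromov, Random walk in random groups, {\it Geom. Funct. Anal.} {\bf 13} (2003), 73--146.

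\bibitem{Gruber15} D. Gruber, Groups with graphical $C(6)$ and $C(7)$ small cancellation presentations, {\it Trans. Amer. Math. Soc.} {\bf 367} (2015), 2051--2078.

\bibitem{GS18} D. Gruber and A. Sisto, Infinitely presented graphical small cancellation groups are acylindrically hyperbolic, {\it Ann. Inst. Fourier} {\bf 68} (2018), 2501--2552.

\bibitem{GHW05} E. Guentner, N. Higson and S. Weinberger, The Novikov conjecture for linear groups, {\it Publ. Math. Inst. Hautes \'Etudes Sci.} {\bf 101} (2005), 243--268.

\bibitem{HSWZ13} A. Hawkins, A. Skalski, S. White and J. Zacharias, On spectral triples on crossed products arising from equicontinuous actions, {\it Math. Scand.} {\bf 113} (2013), 262--291.

\bibitem{Kaad} J. Kaad, External products of spectral metric spaces, arXiv preprint.

\bibitem{KK21} J. Kaad and D. Kyed, Dynamics of compact quantum metric spaces, {\it Ergodic Theory Dynam. Systems} {\bf 41} (2021), 2069--2109.

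\bibitem{KT02} J. Kleinberg and \'E. Tardos, Approximation algorithms for classification problems with pairwise relationships: metric labeling and Markov random fields, {\it J. ACM} {\bf 49} (2002), 616--639.

\bibitem{Klisse-cp} M. Klisse, Crossed products as compact quantum metric spaces, {\it Canad. J. Math.} {\bf 78} (2026), 245--275.

\bibitem{Klisse26} M. Klisse, Word-length spectral triples of $(\Ze/2\Ze)\wr{\mathbb F}_d$ are not metric, arXiv:2608.12080.

\bibitem{Li06} H. Li, Order-unit quantum Gromov-Hausdorff distance, {\it J. Funct. Anal.} {\bf 231} (2006), 312--360.

\bibitem{LNSZ21} K. Li, P. Nowak, J. \v{S}pakula and J. Zhang, Quasi-local algebras and asymptotic expanders, {\it Groups Geom. Dyn.} {\bf 15} (2021), 655--682.

\bibitem{LW17} B. Long and W. Wu, Twisted group $C^*$-algebras as compact quantum metric spaces, {\it Results Math.} {\bf 71} (2017), 911--931.

\bibitem{Lubotzky94} A. Lubotzky, {\it Discrete Groups, Expanding Graphs and Invariant Measures}, Birkh\"auser, 1994.

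\bibitem{LS77} R. C. Lyndon and P. E. Schupp, {\it Combinatorial Group Theory}, Springer, 1977.

\bibitem{Margulis82} G. A. Margulis, Explicit constructions of graphs without short cycles and low density codes, {\it Combinatorica} {\bf 2} (1982), 71--78.

\bibitem{Neumann54} B. H. Neumann, Groups covered by permutable subsets, {\it J. London Math. Soc.} {\bf 29} (1954), 236--248.

\bibitem{Osajda20} D. Osajda, Small cancellation labellings of some infinite graphs and applications, {\it Acta Math.} {\bf 225} (2020), 159--191.

\bibitem{Ozawa00} N. Ozawa, Amenable actions and exactness for discrete groups, {\it C. R. Acad. Sci. Paris S\'er. I Math.} {\bf 330} (2000), 691--695.

\bibitem{OR05} N. Ozawa and M. A. Rieffel, Hyperbolic group $C^*$-algebras and free-product $C^*$-algebras as compact quantum metric spaces, {\it Canad. J. Math.} {\bf 57} (2005), 1056--1079.

\bibitem{Rieffel98} M. A. Rieffel, Metrics on states from actions of compact groups, {\it Doc. Math.} {\bf 3} (1998), 215--229.

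\bibitem{Rieffel02} M. A. Rieffel, Group $C^*$-algebras as compact quantum metric spaces, {\it Doc. Math.} {\bf 7} (2002), 605--651.

\bibitem{Rieffel04} M. A. Rieffel, Gromov-Hausdorff distance for quantum metric spaces, {\it Mem. Amer. Math. Soc.} {\bf 168} (2004), no. 796, 1--65.

\bibitem{Sako14} H. Sako, Property A and the operator norm localization property for discrete metric spaces, {\it J. Reine Angew. Math.} {\bf 690} (2014), 207--216.

\bibitem{ST19} J. \v{S}pakula and A. Tikuisis, Relative commutant pictures of Roe algebras, {\it Comm. Math. Phys.} {\bf 365} (2019), 1019--1048.

\bibitem{SZ20} J. \v{S}pakula and J. Zhang, Quasi-locality and property A, {\it J. Funct. Anal.} {\bf 278} (2020), 108299.

\end{thebibliography}

\end{document}
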